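\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sh}{\mathbin{\#}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\ups}{\upsilon}
\DeclareMathOperator{\inl}{inl}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\snd}{snd}
\DeclareMathOperator{\dist}{dist}

\title{Representing Guardedness without Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guardedness predicates select the loops of an effectful program that are well
behaved. Goncharov showed that representable guardedness predicates correspond
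to guarded parameterized monads satisfying a monicity condition. His proof
rests on a coherence theorem, obtained by a long diagram chase. We prove the
correspondence without coherence, replacing it by one short calculation. The
calculation uses a preorder that compares morphisms up to weakening of
guardedness. The same preorder also reduces the coherence theorem itself to a
single induction on morphism expressions. Finally, the correspondence extends
to Freyd categories once a necessary compatibility condition is added to the
definition of strength.
\end{abstract}

\maketitle

\section{Introduction}

Models of call-by-value languages have a category $\V$ of values and a category
$\C$ of computations. Requiring that spaces of computations be representable in
$\V$ forces $\C$ to be a Kleisli category~\cite{LPT03,PR97}. A guardedness
predicate refines such a model by recording which exits of a computation can
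safely be used to close a loop~\cite{GSRP17,LG19}. Goncharov~\cite{Gon23,Gon26}
determined what happens when the spaces of \emph{guarded} computations are
representable. The representing objects $Y\sh Z$ form a \emph{guarded
parameterized monad}, a bifunctor with five natural transformations and eighteen
laws. Conversely, every such structure whose comparison maps
$Y\sh Z\to(Y+Z)\sh 0$ are monic yields a representable predicate
\cite[Theorem~7.5]{Gon26}.

The hard part is the converse, specifically the closure of guarded morphisms
under composition. In~\cite{Gon26} this is deduced from a coherence theorem
(Theorem~7.3 there), whose proof takes several pages of diagrams. We simplify
both results by means of one device. For morphisms into an object of the form
$P\sh Q$, we write $f\preceq g$ if $g$ arises from $f$ by moving part of the
guarded side $Q$ to the unguarded side $P$. This has two consequences.
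\begin{itemize}
\item Closure under composition reduces to one inequality, proved in five steps
(Lemma~\ref{lem:key}). The representation theorem therefore needs neither
coherence nor normalization, and its hard direction uses only ten of the
eighteen laws.
\item Coherence reduces to the inequality $n_E\preceq n_Ff$ for $f\colon E\to F$,
where $n$ denotes normalization. This statement is preserved by all operations
on morphisms. There is then no need to cut $f$ into alternating factors and to
treat the two kinds of factor by separate inductions.
\end{itemize}
Both theorems are proved in their original generality. For the version with
strength \cite[Theorem~7.10]{Gon26} we add one equation to the definition of a
strong guarded parameterized monad, and show by an example that the theorem
fails without it.

\smallskip\noindent\textbf{Related work.}
The theorems and the structure they concern are due to Goncharov. We also take
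from~\cite{Gon26} the formulas defining the five transformations from a
predicate, the idea of checking laws by cancelling the comparison map, and the
normalization morphisms. Lemma~\ref{lem:wk} corresponds to the third subgoal of
his coherence proof. No result of~\cite{Gon26} is assumed. Normalization is a
familiar route to coherence for non-invertible structure; a close instance is
Uustalu's treatment of skew-monoidal categories~\cite{Uus14}. Representability
of guardedness was studied earlier through greatest guarded
subobjects~\cite{GRS21}. Our example on strength exploits the non-uniqueness of
strengths discussed by McDermott and Uustalu~\cite{MU22}.

\smallskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:gpm} presents the laws
in terms of $\preceq$ and derives the key inequality. Section~\ref{sec:rep}
proves the representation theorem. Sections~\ref{sec:coh} and~\ref{sec:freyd},
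on coherence and on strength, are not needed for that proof.

\section{Preliminaries}\label{sec:prelim}

We write composition as juxtaposition and $1$ for identities. Finite coproducts
are chosen, with injections $\inl,\inr$, initial morphisms $!$ and codiagonals
$\nabla$. For a monad $(T,\eta,\mu)$ on $\V$ we put $f^\star=\mu\,Tf$. The
Kleisli category $\V_T$ inherits coproducts from $\V$.

In a symmetric monoidal category,
$\alpha\colon A\otimes(B\otimes C)\to(A\otimes B)\otimes C$,
$\rho\colon A\otimes I\to A$ and $\gamma$ are the associator, right unitor and
symmetry; the left unitor is $\rho\gamma$. An isomorphism is \emph{canonical} if
it is built from these, their inverses and identities by composition and
$\otimes$. We use Mac Lane's theorem~\cite[XI.1]{Mac98} in this form: between
two $(\otimes,I)$-expressions in the same letters, each occurring once, there is
a canonical isomorphism, and any two such are provably equal.

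\begin{definition}[Guardedness \cite{GSRP17,LG19}]
Let $\C$ have finite coproducts. A family of subsets
$\C_\bullet(X,Y,Z)\subseteq\C(X,Y+Z)$, whose elements are called \emph{guarded},
is a \emph{guardedness predicate} if:
\begin{itemize}
\item[(trv)] $\inl f\colon X\to Y+Z$ is guarded for all $f\colon X\to Y$;
\item[(par)] if $f\colon X\to A+B$ and $g\colon Y\to A+B$ are guarded, so is $[f,g]$;
\item[(cmp)] if $f\colon X\to Y+Z$ and $g\colon Y\to A+B$ are guarded, so is
$[g,h]f$ for all $h\colon Z\to A+B$.
\end{itemize}
\end{definition}

If $f$ is guarded, then so are $fg=[f,f]\inl g$ and $(h+k)f=[\inl h,\inr k]f$
for arbitrary $g,h,k$. Given an identity-on-objects functor $J\colon\V\to\C$,
the predicate is \emph{representable} if each presheaf $\C_\bullet(J-,Y,Z)$ is.
By the Yoneda lemma, this means that there are objects $Y\sh Z$ and guarded
morphisms $e\colon Y\sh Z\to Y+Z$ such that every guarded $u\colon X\to Y+Z$
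equals $e\,Ju^\sharp$ for a unique $u^\sharp\in\V(X,Y\sh Z)$. In particular,
\begin{equation}\label{eq:cancel}
e\,Jf=e\,Jg\quad\text{implies}\quad f=g.
\end{equation}

\section{Guarded Parameterized Monads}\label{sec:gpm}

Consider a symmetric monoidal category $(\V,\otimes,I)$ with a bifunctor
$\sh\colon\V\times\V\to\V$ and natural transformations
\begin{gather*}
\eta\colon A\to A\sh I,\qquad
\xi\colon(A\sh B)\sh C\to A\sh(B\otimes C),\qquad
\zeta\colon A\sh(B\sh C)\to A\sh(B\otimes C),\\
\ups\colon A\sh(B\otimes C)\to(A\otimes B)\sh C,\qquad
\chi\colon(A\sh B)\otimes(C\sh D)\to(A\otimes C)\sh(B\otimes D).
\end{gather*}
\emph{Object expressions} are built from letters and $I$ by $\otimes$ and $\sh$,
with no letter repeated. They are \emph{flat} if $\sh$ does not occur, and
\emph{normal} if they have the form $P\sh Q$ with $P,Q$ flat. \emph{Morphism
expressions} are built by composition, $\otimes$ and $\sh$ from identities, the
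five transformations, and $\alpha^{\pm1},\rho^{\pm1},\gamma$. Equality of
morphism expressions means provable equality.

A \emph{weakening} is a morphism expression between normal expressions of the form
\[
P\sh Q\xrightarrow{\;1\sh a\;}P\sh(S\otimes Q')\xrightarrow{\;\ups\;}
(P\otimes S)\sh Q'\xrightarrow{\;b\sh1\;}P'\sh Q',
\]
with $S$ flat and $a,b$ canonical. For $f,g$ with a common source and normal
targets, write
\begin{align*}
f\approx g&\quad\text{if $g=(a\sh b)f$ for some canonical $a,b$},\\
f\preceq g&\quad\text{if $g=wf$ for some weakening $w$}.
\end{align*}

\begin{definition}[Guarded Parameterized Monad {\cite[Definition 7.1]{Gon26}}]
The above data form a \emph{guarded parameterized monad} if the following laws
hold, each on the indicated source.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l@{\quad}l@{\qquad}l}
\text{L1}&\xi(\eta\sh1)\approx1&A\sh B\\
\text{L2}&\xi\eta\approx1&A\sh B\\
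\text{L3}&\xi(\xi\sh1)\approx\xi\xi&((A\sh B)\sh C)\sh D\\
\text{L4}&\ups\approx1&A\sh(I\otimes B)\\
\text{L5}&\ups\ups\approx\ups(1\sh\alpha)&A\sh(B\otimes(C\otimes D))\\
\text{L6}&\chi(\eta\otimes\eta)\approx\eta&A\otimes B\\
\text{L7}&\chi\approx\chi\gamma&(A\sh B)\otimes(C\sh D)\\
\text{L8}&\chi(1\otimes\chi)\approx\chi(\chi\otimes1)\alpha
  &(A\sh B)\otimes((C\sh D)\otimes(E\sh F))\\
\text{L9}&\chi(1\otimes\eta)\approx\rho&(A\sh B)\otimes I\\
\text{L10}&\zeta(1\sh\eta)\approx1&A\sh B\\
\text{L11}&\zeta(1\sh\xi\zeta)\approx\zeta(1\sh\chi)\zeta&A\sh((B\sh C)\sh(D\sh E))\\
\text{L12}&\xi\zeta(\zeta\sh1)\approx\zeta(1\sh\chi)\xi&(A\sh(B\sh C))\sh(D\sh E)\\
\text{L13}&\chi(\xi\otimes\xi)\approx\xi(\chi\sh1)\chi
  &((A\sh B)\sh C)\otimes((D\sh E)\sh F)\\
\text{L14}&\chi(\zeta\otimes\zeta)\approx\zeta(1\sh\chi)\chi
  &(A\sh(B\sh C))\otimes(D\sh(E\sh F))\\
\text{L15}&\xi\zeta(1\sh\chi)\preceq\xi\zeta(\chi\sh1)\ups
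  &(A\sh B)\sh((C\sh D)\otimes(E\sh F))\\
\text{L16}&\chi\preceq\chi(1\otimes\ups)&(A\sh B)\otimes(C\sh(D\otimes E))\\
\text{L17}&\xi\preceq\xi(\ups\sh1)&(A\sh(B\otimes C))\sh D\\
\text{L18}&\zeta\approx\zeta(1\sh\ups)&A\sh(B\sh(C\otimes D))
\end{array}
\]
\end{definition}

The implicit isomorphisms and weakenings are determined by their types, by Mac
Lane's theorem and Lemma~\ref{lem:wk}(1) below. Each line is thus one equation.
These are the diagrams of~\cite{Gon26} in their original order, with evident
misprints in the types corrected.

Both relations are preserved by precomposition and by substituting flat
expressions for letters. By naturality, canonical isomorphisms of flat arguments
move past $\xi$, $\zeta$ and $\chi$. We use this silently. In particular, the
isomorphisms in L10--L12, L14 and L18 have the form $1\sh c$. These laws can
therefore be applied with a non-flat expression for $A$ (and for $D$ in L14),
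after which $c$ moves past the remaining transformations.

\begin{lemma}\label{lem:wk}
\textup{(1)} There is at most one weakening between two given normal expressions.
\textup{(2)} Weakenings include all $a\sh b$ with $a,b$ canonical, and are closed
under composition. Hence $\preceq$ is a preorder containing $\approx$.
\end{lemma}

\begin{proof}
(1) The letters of $S$ are those of $Q$ that are absent from $Q'$, so any two
choices of $S$ are canonically isomorphic. Naturality of $\ups$ in its middle
argument reduces to a common $S$, and then Mac Lane's theorem determines $a$ and
$b$.

(2) For $a\sh b$, take $S=I$ and use L4. In a composite of two weakenings,
naturality moves the inner isomorphisms to the two ends, and L5 merges the two
occurrences of $\ups$.
\end{proof}

By L1--L3, $T=-\sh I$ is a monad with unit $\eta$ and multiplication
$\mu=(1\sh\rho)\xi$. We abbreviate
\begin{align*}
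\eps&=\ups(1\sh\rho^{-1})\colon A\sh B\to T(A\otimes B),\\
\kappa&=\xi\zeta\colon(A\sh B)\sh(C\sh D)\to A\sh(B\otimes(C\otimes D)).
\end{align*}
Note that $\eps$ is a weakening. The next lemma takes the place of coherence in
the representation theorem.

\begin{lemma}\label{lem:key}
On $(A\sh B)\sh(C\sh D)$ we have $\kappa\preceq(\eps\chi)^\star\eps$.
\end{lemma}

\begin{proof}
Let $\iota=(1\otimes\eta)\rho^{-1}\colon C\sh D\to(C\sh D)\otimes(I\sh I)$. Then
\begin{align*}
\kappa&\approx\kappa(1\sh\chi)(1\sh\iota)&&\text{L9}\\
&\preceq\kappa(\chi\sh1)\ups(1\sh\iota)&&\text{L15 with $E=F=I$}\\
&=\xi\zeta(1\sh\eta)(\chi\sh1)\eps&&\text{naturality of $\ups$}\\
&\approx\xi(\chi\sh1)\eps&&\text{L10}\\
&\preceq\xi(\eps\chi\sh1)\eps&&\text{L17,}
\end{align*}
and the last expression is $(\eps\chi)^\star\eps$ up to $\approx$.
\end{proof}

\section{Representing Guardedness}\label{sec:rep}

In this section the monoidal structure is $(+,0)$. Thus $\rho^{-1}=\inl$ and
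$\eps_{Y,Z}=\ups_{Y,Z,0}(1\sh\inl)$. Factoring through $\eps_{Y,Z}$ is the same
as factoring through $\ups_{Y,Z,0}$.

\begin{theorem}[Representation {\cite[Theorem 7.5]{Gon26}}]\label{thm:rep}
Let $\V$ have finite coproducts, and let $J\colon\V\to\C$ be an
identity-on-objects functor strictly preserving them. For a family of subsets
$\C_\bullet(X,Y,Z)\subseteq\C(X,Y+Z)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\C_\bullet$ is a representable guardedness predicate.
\item[(b)] There are a guarded parameterized monad on $(\V,+,0)$ and an
isomorphism $H\colon\V_T\cong\C$ with $H(\eta f)=Jf$, such that all $\eps_{Y,Z}$
are monic, and $Hf\in\C_\bullet(X,Y,Z)$ iff $f$ factors through $\eps_{Y,Z}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). Identify $\C$ with $\V_T$. As $\eps$ is monic,
$g\mapsto\eps g$ is a bijection $\V(X,Y\sh Z)\cong\C_\bullet(X,Y,Z)$, natural in
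$X$. It remains to check the three axioms. First note that
\begin{equation}\label{eq:coprod}
\eps_{Y,0}=T\inl,\qquad\chi=[\inl\sh\inl,\ \inr\sh\inr].
\end{equation}
The first equation is L4. For the second, L9 gives $\chi\inl=\inl\sh\inl$ when
$C=D=0$. Naturality along $!$ extends this to all $C,D$, and L7 gives the other
component.

Now (trv) follows from $(T\inl)f=\eps(1\sh{!})f$, and (par) from
$[\eps f,\eps g]=\eps[f,g]$. For (cmp), take $f\colon X\to Y\sh Z$,
$g\colon Y\to A\sh B$ and $h\colon Z\to T(A+B)$. By naturality of $\eps$,
\[
[\eps g,h]^\star\eps f=[\eps,1]^\star\eps\,(g\sh h)f,
\]
so it suffices to factor
$[\eps,1]^\star\eps\colon(A\sh B)\sh T(A+B)\to T(A+B)$ through $\eps_{A,B}$.

Apply Lemma~\ref{lem:key} with $C=A'+B'$ and $D=0$, where $A',B'$ are new
letters. It gives $(\eps\chi)^\star\eps=w\kappa$ for a weakening
\[
w\colon A\sh(B+((A'+B')+0))\to TR,\qquad R=(A+(A'+B'))+(B+0).
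\]
By Lemma~\ref{lem:wk}, $w=(Tc)\,\eps\,w'$, where $w'$ is the weakening into
$(A+A')\sh(B+B')$ and $c$ is canonical. Now interpret $A'$ as $A$ and $B'$ as
$B$. Let $\theta\colon R\to A+B$ be $\inl$ on both copies of $A$ and $\inr$ on
both copies of $B$. Then $\theta c=\nabla+\nabla$, and
$(T\theta)\eps\chi=[\eps,1]$ by~\eqref{eq:coprod} and naturality of $\eps$. Hence
\[
[\eps,1]^\star\eps=(T\theta)(\eps\chi)^\star\eps
=T(\nabla+\nabla)\,\eps\,w'\kappa=\eps\,(\nabla\sh\nabla)\,w'\kappa.
\]

(a)$\Rightarrow$(b). Take $\sh$, $e$ and $(-)^\sharp$ as in
Section~\ref{sec:prelim}. Let $m\colon(A+B)+(C+D)\cong(A+C)+(B+D)$ be canonical,
and define
\begin{align*}
f\sh g&=((Jf+Jg)e)^\sharp,&\eta&=\inl^\sharp,&\zeta&=((1+e)e)^\sharp,\\
\xi&=(\alpha^{-1}(e+1)e)^\sharp,&\ups&=(\alpha e)^\sharp,&\chi&=(m(e+e))^\sharp.
\end{align*}
The morphisms under $\sharp$ are guarded. For the first row this is immediate.
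For the second it follows from (cmp) and (par), since
\[
\alpha^{-1}(e+1)=[(1+\inl)e,\ \inr\inr],\qquad
\alpha=[\inl\inl,\ \inr+1],
\]
and $m(e+e)=[(\inl+\inl)e,\ (\inr+\inr)e]$. The definition of $f\sh g$ makes $e$
natural. So by~\eqref{eq:cancel}, $\sh$ is a bifunctor and the five
transformations are natural.

We verify all the laws at once. Let $|E|$ be the object expression $E$ with
every $\sh$ replaced by $+$. Define $d_E\colon E\to|E|$ in $\C$ to be the
identity on letters and on $0$, and by
\[
d_{E+F}=d_E+d_F,\qquad d_{E\sh F}=(d_E+d_F)e.
\]
Every morphism expression $f\colon E\to F$ satisfies
\begin{equation}\label{eq:erase}
d_F\,Jf=c\,d_E\quad\text{for a canonical isomorphism }c\colon|E|\to|F|.
\end{equation}
For the generators this holds by their definitions and by naturality of
canonical isomorphisms in $\C$. It is preserved by composition and by $+$, and
by $\sh$ because $e\,J(f\sh g)=(Jf+Jg)e$. If $F$ is normal, then $d_F=e$. As $c$
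depends only on $E$ and $F$, \eqref{eq:cancel} shows that any two morphism
expressions $E\to F$ then denote the same morphism. Each of L1--L18 equates two
such expressions, so they all hold.

Finally, let $r=\rho e\colon TY\to Y$ in $\C$, and put $Hf=r\,Jf$. By (trv), every
morphism into $Y+0$ is guarded, so $H\colon\V(X,TY)\to\C(X,Y)$ is bijective.
Naturality of $e$, and~\eqref{eq:erase} for $\eta$, $\mu$ and $\eps$, give
\[
r\,JTf=(Jf)\,r,\qquad r\,J\eta=1,\qquad r\,J\mu=rr,\qquad r\,J\eps=e.
\]
The first three equations yield $H(\eta f)=Jf$ and $H(g^\star f)=Hg\,Hf$. The
last yields $H(\eps g)=e\,Jg$. Therefore $\eps$ is monic by~\eqref{eq:cancel},
and $Hf$ is guarded iff $f$ factors through $\eps$.
\end{proof}

\section{Coherence}\label{sec:coh}

We return to an arbitrary symmetric monoidal structure, with no monicity
assumption.

\begin{lemma}\label{lem:mono}
For weakenings $w,w'$ we have $\chi\preceq\chi(w\otimes w')$ and
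$\kappa\preceq\kappa(w\sh w')$.
\end{lemma}

\begin{proof}
By transitivity, we may assume that one of $w,w'$ is an identity and the other
is $\ups$ or of the form $a\sh b$. The latter case is naturality. For $\ups$,
the inequality $\chi\preceq\chi(1\otimes\ups)$ is L16, and it gives
$\chi\preceq\chi(\ups\otimes1)$ by L7. Moreover,
$\kappa=\xi\zeta\preceq\xi(\ups\sh1)\zeta=\kappa(\ups\sh1)$ by L17, and
$\kappa\approx\kappa(1\sh\ups)$ by L18.
\end{proof}

\begin{theorem}[Coherence {\cite[Theorem 7.3]{Gon26}}]
If $N$ is normal, then any two morphism expressions $E\to N$ are provably equal
from the laws of guarded parameterized monads.
\end{theorem}

\begin{proof}
Define morphism expressions $n_E$ with source $E$ and normal target by
$n_E=\eta$ if $E$ is a letter or $I$, and
\[
n_{E\otimes F}=\chi(n_E\otimes n_F),\qquad n_{E\sh F}=\kappa(n_E\sh n_F).
\]
We show by induction on $f$ that
\begin{equation}\label{eq:lax}
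n_E\preceq n_Ff\qquad\text{for every }f\colon E\to F.
\end{equation}
Identities and composites are covered because $\preceq$ is a preorder preserved
by precomposition. The cases $f\otimes g$ and $f\sh g$ are Lemma~\ref{lem:mono}.

For a generator, naturality lets us normalize its arguments first. For example,
in the case of $\xi$ the two sides of~\eqref{eq:lax} are $\kappa(\kappa\sh1)$ and
$\kappa(1\sh\chi)\xi$, both precomposed with a morphism $(n\sh n)\sh n$. It
remains to compare such outer parts, on normal arguments:
\begin{align*}
\eta:\quad&1\approx\xi\eta\approx\kappa(1\sh\eta)\eta&&\text{L2, L10}\\
\xi:\quad&\kappa(\kappa\sh1)=\xi(\xi\sh1)\zeta(\zeta\sh1)
 \approx\xi\xi\zeta(\zeta\sh1)\approx\kappa(1\sh\chi)\xi&&\text{L3, L12}\\
\zeta:\quad&\kappa(1\sh\kappa)\approx\kappa(1\sh\chi)\zeta&&\text{L11}\\
\chi:\quad&\chi(\kappa\otimes\kappa)\approx\xi(\chi\sh1)\chi(\zeta\otimes\zeta)
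 \approx\xi(\chi\sh1)\zeta(1\sh\chi)\chi=\kappa(\chi\sh\chi)\chi&&\text{L13, L14}\\
\ups:\quad&\kappa(1\sh\chi)\preceq\kappa(\chi\sh1)\ups&&\text{L15.}
\end{align*}
For $\gamma$, $\alpha$ and $\rho$ the required comparisons are exactly L7, L8 and
L9. They hold with $\approx$, so they cover the inverses too. This
proves~\eqref{eq:lax}.

By L6, $n_P\approx\eta$ for every flat $P$. For $N=P\sh Q$, L10 and L1 then give
\[
n_N\approx\xi\zeta(\eta\sh\eta)\approx\xi(\eta\sh1)\approx1.
\]
So every $f\colon E\to N$ satisfies $n_E\preceq n_Nf\approx f$, that is,
$f=w\,n_E$ for a weakening $w$. By Lemma~\ref{lem:wk}(1), $w$ does not depend
on~$f$.
\end{proof}

\begin{example}
It is asked in~\cite{Gon26} whether normality of the target can be dropped. Read
literally, it cannot. Let $M$ be the maybe monad on sets, and call a Kleisli
morphism guarded if it factors through $M\inl$. This predicate is represented by
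$A\sh B=MA$, which is thus a guarded parameterized monad by
Theorem~\ref{thm:rep}. The expressions
$\eta,\ \eta\sh1\colon A\sh0\to(A\sh0)\sh0$ denote $\eta_{MA}$ and $M\eta_A$,
which differ.
\end{example}

\section{Guarded Freyd Categories}\label{sec:freyd}

Let $\V$ be distributive, with
$\dist\colon X\times(Y+Z)\cong X\times Y+X\times Z$. A \emph{distributive Freyd
category} consists of $J\colon\V\to\C$ as in Theorem~\ref{thm:rep} and an action
$\oslash\colon\V\times\C\to\C$ extending the action of $(\V,\times)$ on itself
along $J$. It is \emph{guarded} if $\C$ has a guardedness predicate such that
$(J\dist)(f\oslash g)$ is guarded whenever $g$ is.

Put $\delta_1=(1+\snd)\dist$ and $\delta_2=(\snd+1)\dist$. We use two standard
facts about a monad $T$ on $\V$.
\begin{enumerate}
\item[(F1)] Such actions on $\V_T$ correspond bijectively to strengths $t$ of
$T$, via $f\oslash g=t(f\times g)$ \cite{PR97,MU22}.
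\item[(F2)] If $T$ has a strength $t$, then $T(-+Z)$ is a strong monad with unit
$\eta\inl$, multiplication $[1,\eta\inr]^\star$ and strength $(T\delta_1)t$
\cite{Mog90}. Symmetrically, $T(Y+-)$ has the strength $(T\delta_2)t$.
\end{enumerate}

In \cite[Definition~7.8]{Gon26}, a guarded parameterized monad is called
\emph{strong} if it has strengths
\[
\tau\colon X\times(Y\sh Z)\to(X\times Y)\sh Z,\qquad
\sigma\colon X\times(Y\sh Z)\to Y\sh(X\times Z)
\]
satisfying equation (S1) below. Here $\tau$ is a strength for the monads $-\sh Z$
(with unit $(1\sh{!})\eta$ and multiplication $(1\sh\nabla)\xi$), $\sigma$ is one
for the functors $Y\sh-$, and $t$ denotes $\tau$ at $Z=0$. We require (S2) as
well:
\[
\text{(S1)}\quad\eps\tau=(T\delta_1)\,t\,(1\times\eps),\qquad\qquad
\text{(S2)}\quad\eps\sigma=(T\delta_2)\,t\,(1\times\eps).
\]
The strengths constructed in~\cite{Gon26} do satisfy (S2).

\begin{theorem}[cf.\ {\cite[Theorem 7.10]{Gon26}}]\label{thm:strong}
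A family $\C_\bullet$ on a distributive Freyd category is a representable
predicate making it a guarded Freyd category iff Theorem~\ref{thm:rep}(b) holds
for a strong guarded parameterized monad satisfying \textup{(S2)}, with
$f\oslash Hg=H(t(f\times g))$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rep} and (F1), in both directions we may assume that
$\C=\V_T$, that (b) holds, and that $\oslash$ comes from a strength $t$. Put
$s=(T\dist)\,t\,(1\times\eps)$. The Kleisli composite of $f\oslash\eps g$ with
$J\dist$ is $s(f\times g)$. So the action preserves guardedness iff $s$ factors
through~$\eps$.

Suppose it does. Then so do $T(1+\snd)s$ and $T(\snd+1)s$. Hence (S1) and (S2)
define unique, natural $\tau$ and $\sigma$, and $\tau=t$ at $Z=0$
by~\eqref{eq:coprod}. The definitions of $\eta$ and $\xi$ in the proof of
Theorem~\ref{thm:rep} give
\[
\eps(1\sh{!})\eta=\eta\inl,\qquad
\eps(1\sh\nabla)\xi=[\eps,\eta\inr]^\star\eps.
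\]
Thus $\eps\colon-\sh Z\to T(-+Z)$ preserves unit and multiplication, and by (S1)
and (S2) it commutes with the strengths. Each strength axiom for $\tau$ or
$\sigma$, postcomposed with $\eps$, therefore follows from the same axiom in
(F2). Since $\eps$ is monic, the axioms hold.

Conversely, assume (S1) and (S2). Let
$k=\langle\fst,1\rangle\colon X\times W\to X\times(X\times W)$. Naturality and
associativity of $t$ give $t(1\times t)k=(Tk)t$. A check on the two summands
gives $\delta_1(1\times\delta_2)k=\dist$. Hence
\[
\eps\,\tau(1\times\sigma)k
=(T\delta_1)\,t\,\bigl(1\times(T\delta_2)t\bigr)\,k\,(1\times\eps)
=T\bigl(\delta_1(1\times\delta_2)k\bigr)\,t\,(1\times\eps)=s.\qedhere
\]
\end{proof}

\begin{example}[Failure without (S2)]
Let $\V=\C$ be the category of sets equipped with an idempotent map $p$, with
$J$ the identity and $\oslash=\times$. Call $f\colon X\to Y+Z$ guarded if
$f(x)=\inr z$ implies $pz=z$. This is a guardedness predicate, because morphisms
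preserve fixed points. It is represented by $Y\sh Z=Y+pZ$, where $pZ$ is the set
of fixed points of $Z$. The usual strength of the exception monad $-+pZ$
satisfies (S1), and
\[
\sigma(x,\inl y)=\inl y,\qquad\sigma(x,\inr z)=\inr(px,z)
\]
is a strength for $Y\sh-$. So all conditions on the monad other than (S2) hold.
Yet the action does not preserve guardedness. The morphism
$\inr\colon\{*\}\to0+\{*\}$ is guarded, but
$\inr\colon X\times\{*\}\to0+X\times\{*\}$ is not, unless $p$ is the identity
on~$X$.
\end{example}

\section{Conclusions and Further Work}

Recovering a guardedness predicate from a guarded parameterized monad takes only
uniqueness of weakenings and Lemma~\ref{lem:key}. Full coherence is a separate
matter, and in terms of $\preceq$ each case of its proof is a law or a
combination of two laws. The restriction on targets in the coherence theorem
cannot simply be removed. We leave open how to decide equality of morphism
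expressions with arbitrary targets.

\end{document}
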